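\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{THEO}{Theorem}[section]
\newtheorem{CORO}[THEO]{Corollary}
\newtheorem{LEMM}[THEO]{Lemma}
\newtheorem{DEFI}[THEO]{Definition}
\newtheorem{REMA}[THEO]{Remark}
\newcommand{\sub}{\subseteq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}

\title{Riemann measurability versus measurability of translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A function $f\in L^\infty(G)$ on a compact group $G$ is said to be Riemann measurable if it has a representative which is continuous almost everywhere. Talagrand proved in 1982, under a set-theoretic hypothesis, that this happens if and only if the translation map $t\mapsto L_tf$ from $G$ into $L^\infty(G)$ is scalarly measurable. We prove that this characterization is independent of ZFC, already for the circle. In fact, we construct a model in which every infinite compact group has an open subset whose characteristic function is not Riemann measurable, although its translation map is Pettis integrable.
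\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact group and write $L_tf(s)=f(ts)$ for $f\in L^\infty(G)$ and $t\in G$. It has been known since the seventies that the function $t\mapsto\varphi(L_tf)$, where $\varphi\in L^\infty(G)^\ast$, may fail to be measurable, even if $\varphi$ is a character of the algebra $L^\infty(G)$ (see \cite{Wells} and \cite{Rudin}). In 1982 Talagrand \cite{Tal82} identified the functions for which this never occurs. He showed that measurability for all characters, measurability for all functionals and Riemann measurability of $f$ are equivalent. His proof is a transfinite construction which requires an additional axiom, a consequence of the Continuum Hypothesis (CH for short). This leaves the following question:
\begin{enumerate}
\item[] \textit{Is it provable in ZFC that $f\in L^\infty(G)$ is Riemann measurable whenever the map $t\mapsto L_tf$ is scalarly measurable?}
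\end{enumerate}

Several results on pointwise compact sets of measurable functions and on the Pettis integral were obtained under axioms of this kind, see \cite{Tal84}. The problem of deciding whether the axioms are needed was taken up by Shelah and Fremlin \cite{SF}. They built a model with a countable, relatively pointwise compact set of Lebesgue measurable functions which is not stable. In their model there is a closed null set $Q\sub[0,1]^2$ such that $Q^{-1}[D]$ has full measure for every $D$ of outer measure one. This set comes from random graphs on a fixed sequence of finite sets, and the construction gives it no invariance under translations. As far as we know, the question above has remained open for every infinite compact group.

In this paper we answer it in the negative. In Section 2 we introduce the linking property, a translation invariant relative of the property of $Q$, and we prove that consistently all infinite compact Lie groups and all infinite metrizable profinite groups have it (Theorem \ref{model}). The plan of that section is taken from \cite{SF}: one uses a random relation, a forcing with finitely branching trees which adds a null set, and a countable support iteration. The relation and the norms on the trees are different. In particular, the finite quotients of a profinite group may grow at any rate, and our norms are designed to handle all rates in a single model.

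In Section 3 we use the linking property to construct an open set $A$ with boundary of positive measure such that $t\mapsto L_t\chi_A$ is Pettis integrable (Theorem \ref{pettis}). The idea is to arrange that a small translation which moves a point into $A$ keeps out of $A$ the points linked to it. Consistently, such a set exists in every infinite compact group (Theorem \ref{main}). Hence Talagrand's characterization is independent of ZFC, even if scalar measurability is strengthened to Pettis integrability (Corollary \ref{indep}).

\subsection*{Terminology and Preliminaries}

Compact groups are Hausdorff and Banach spaces are real. The identity of a group is $e$. We use $\mu$ for the complete normalized Haar measure of any compact group, and in particular of the powers $G^m$. A \emph{non-null} set is a set of positive outer measure, which need not be measurable. We write $[M]=\{1,\dots,M\}$.

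An element of $L^\infty(G)$ is \emph{Riemann measurable} if it has a representative which is continuous almost everywhere (a.e.~for short). On the circle these are the classes of Riemann integrable functions. A \emph{character} of $L^\infty(G)$ is a nonzero multiplicative linear functional. A bounded map $\Phi$ from $G$ into a Banach space is \emph{scalarly measurable} if $\varphi\circ\Phi$ is measurable for every continuous linear functional $\varphi$. It is \emph{Pettis integrable} if, in addition, for each measurable $E\sub G$ there is a vector $x_E$ with $\varphi(x_E)=\int_E\varphi\circ\Phi\,d\mu$ for all $\varphi$.

We will use the bounded differences inequality. The variance bound follows from it by integration.

\begin{THEO}[\cite{McD}]\label{bdd}
Let $h$ be a function of $N$ independent random variables which changes by at most $\Delta$ when one variable is changed. Then
$$\Pr(|h-\EE h|\geq\eta)\leq 2\exp\bigl(-2\eta^2/(N\Delta^2)\bigr)$$
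for every $\eta>0$, and $\operatorname{Var}h\leq N\Delta^2$.
\end{THEO}

In forcing, $q\leq p$ means that $q$ is stronger. Given an iteration $(\PP_\alpha)$, we write $V_\alpha$ for the extension by $\PP_\alpha$. Compact metrizable groups and their Borel subsets are reinterpreted in extensions by means of codes. We need the following standard facts (see also \cite[Lemma 1J]{SF}).

\begin{THEO}[\cite{Shelah}]\label{iteration}
Assume CH. Let $(\PP_\alpha)_{\alpha\leq\omega_2}$ be the countable support iteration of a proper forcing of size continuum, whose definition is reinterpreted at each stage.
\begin{enumerate}
\item $\PP_{\omega_2}$ preserves cardinals, and CH holds in $V_\alpha$ for $\alpha<\omega_2$.
\item Each $\PP_{\omega_2}$-name for a real is equivalent to a $\PP_\beta$-name for some $\beta<\omega_2$. If $\alpha$ has uncountable cofinality, every real of $V_\alpha$ lies in some $V_\beta$ with $\beta<\alpha$.
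\item For $\alpha<\omega_2$, the generic objects added from stage $\alpha$ on make $V_{\omega_2}$ a generic extension of $V_\alpha$ by the forcing $\PP_{\omega_2}$ as defined in $V_\alpha$.
\end{enumerate}
\end{THEO}

Finally, $\covM$ is the least number of meager sets covering the real line. It equals $\mathfrak c$ under CH or Martin's axiom. In a compact metrizable group, a union of fewer than $\covM$ closed null sets is null \cite{BS}.

\section{The linking property}

\begin{DEFI}
Let $G$ be an infinite compact metrizable group and let $(C_n)$ be a sequence of compact subsets of $G\setminus\{e\}$ with $\mu(C_n)\to0$. We say that $x$ is linked to $y$ if $xy^{-1}\in C_n$ for all but finitely many $n$. The sequence is linking if, for every $m\geq1$ and all non-null sets $X\sub G$ and $Y\sub G^m$, there are $x\in X$ and $(y_1,\dots,y_m)\in Y$ such that $x$ is linked to every $y_r$. The group $G$ has the linking property if it admits a linking sequence.
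\end{DEFI}

Call an infinite compact metrizable group $G$ \emph{doubling} if there are an integer $D$ and symmetric open neighbourhoods $U$ of $e$, of arbitrarily small measure, with $\mu(U^6)\leq D\mu(U)$. Infinite compact Lie groups are doubling (take small balls for a bi-invariant Riemannian metric), and so are infinite metrizable profinite groups (take open subgroups).

Given such a $U$, choose a maximal set $\Lambda\sub G$ for which the sets $U\lambda$, $\lambda\in\Lambda$, are pairwise disjoint. Then $G=U^2\Lambda$, so there is a Borel map $\pi\colon G\to\Lambda$ with $x\in U^2\pi(x)$ for every $x$. We call $(\Lambda,\pi)$ a \emph{net}. Since $|\Lambda|\mu(U)\leq1\leq D|\Lambda|\mu(U)$, there are arbitrarily large nets, and each fibre of $\pi$ has measure at most $D/|\Lambda|$. Moreover, each set $U^5x$ contains at most $D$ points of $\Lambda$.

From now on $\Psi(k)=2^{k^4}$. The terms of our linking sequences will be given by the next lemma, which plays the role of \cite[Lemma 1B]{SF}.

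\begin{LEMM}\label{random}
Let $(\Lambda,\pi)$ be a net in a doubling group $G$, let $n\geq10D$ and suppose that $|\Lambda|\geq\Psi(n)$. There is a compact set $C\sub G\setminus\{e\}$ with $\mu(C)\leq2D/n$ and the following property. Let $m\leq n\leq k$ with $\Psi(k)\leq|\Lambda|$, and let $S_1,\dots,S_{\Psi(k)}$ be pairwise disjoint subsets of $\Lambda$ with at most $k$ elements each. Then, for all $(y_1,\dots,y_m)$ outside a Borel subset of $G^m$ of measure at most $1/k$, there is $l$ such that
$$\pi^{-1}(S_l)\,y_r^{-1}\sub C\quad\text{for every }r\leq m.$$
\end{LEMM}

\begin{proof}
Put $N=|\Lambda|$, let $b\geq n$ be the largest integer with $\Psi(b)\leq N$ and set $\eta=1/(10b^2)$. Form a random set $\Gamma\sub\Lambda$ by taking each point independently with probability $1/n$, and let $C=\overline{U^4\Gamma}\sub U^5\Gamma$. With probability at least $1-\frac12-\frac1{10}$ we have $|\Gamma|\leq2N/n$ and $\Gamma\cap U^5=\emptyset$. In that case $\mu(C)\leq2D/n$ and $e\notin C$.

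For $S\sub\Lambda$ and $y\in G$ define
$$u_S(y)=\prod_{\lambda\in\pi(Sy^{-1})}n\chi_\Gamma(\lambda).$$
Then $0\leq u_S\leq n^{|S|}$ and $\EE u_S(y)=1$. If $u_S(y)>0$, then
$$\pi^{-1}(S)y^{-1}\sub U^2Sy^{-1}\sub U^4\Gamma\sub C.$$
If $S'\cap U^4S=\emptyset$, the sets $\pi(Sy^{-1})$ and $\pi(S'y^{-1})$ are disjoint for every $y$, and hence $u_Su_{S'}=u_{S\cup S'}$.

Suppose $|S|\leq2b$. Adding a point to $\Gamma$ or removing one alters $u_S$ only on a set of measure at most $2bD/N$, so it changes $\int u_S\,d\mu$ by at most $b^{2b+2}/N$. By Theorem \ref{bdd}, the probability that
\begin{equation}\label{conc}
\Bigl|\int u_S\,d\mu-1\Bigr|\leq\eta\quad\text{for all }S\sub\Lambda\text{ with }|S|\leq2b
\end{equation}
fails is at most $2(N+1)^{2b}\exp(-2N/b^{4b+10})$. This is less than $1/10$, because $b\geq10$ and $2^{b^4}\leq N<2^{(b+1)^4}$. Fix a set $\Gamma$ satisfying (\ref{conc}) and the two previous requirements.

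Given $m$, $k$ and the sets $S_l$, let $v_l(y_1,\dots,y_m)=\prod_ru_{S_l}(y_r)$ and let $v$ be the average of these $\Psi(k)$ functions. Notice that $m\leq k\leq b$. We have $\int v\,d\mu\geq(1-\eta)^m\geq1-m\eta$. For each $l$ there are at most $kD\leq k^2$ indices $l'$ with $S_{l'}\cap U^4S_l\neq\emptyset$, and for them $v_lv_{l'}\leq k^{2k^2}$. For the remaining indices, $\int v_lv_{l'}\,d\mu\leq(1+\eta)^m\leq1+2m\eta$. Therefore
$$\mu(\{v=0\})\leq\int(v-1)^2\,d\mu\leq4m\eta+\frac{k^{2k^2+2}}{\Psi(k)}\leq\frac1k .$$
At any point where $v>0$, some $v_l$ is positive, and this $l$ is as required.
\end{proof}

The norms in our forcing rest on a Ramsey-type lemma. We derive it from concentration of measure, a well-known method for statements of this kind (cf.~\cite{GM}). A family of sets is \emph{hereditary} if it is closed under taking subsets.

\begin{LEMM}\label{ramsey}
Let $0<\delta<\delta'\leq1$ and let $M,c$ be positive integers. The following holds for every sufficiently large $M'$. If $\cH_1,\dots,\cH_c$ are hereditary families of subsets of $[M']$ whose union contains all sets of size at most $\delta'M'$, then there are $\gamma\leq c$ and $\kappa\colon[M']\to[M]$ such that $\kappa^{-1}(I)\in\cH_\gamma$ whenever $I\sub[M]$ and $|I|\leq\delta M$.
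\end{LEMM}

\begin{proof}
Let $Z$ be a random subset of $[M']$ containing each point independently with probability $\lfloor\delta M\rfloor/M$. We claim that $\Pr(Z\notin\cH_\gamma)<2^{-M}$ for some $\gamma$. Suppose not, and let $h_\gamma$ be the least number of points that must be added to $Z$ in order to leave $\cH_\gamma$. Changing one coordinate of $Z$ changes $h_\gamma$ by at most one, and $h_\gamma=0$ with probability at least $2^{-M}$. Hence $2^{-M}(\EE h_\gamma)^2\leq\operatorname{Var}h_\gamma\leq M'$, so
$$\EE\Bigl(|Z|+\sum_\gamma h_\gamma\Bigr)\leq\delta M'+c\sqrt{2^MM'}\leq\delta'M'$$
if $M'$ is large. As the families are hereditary, some set of size at most $\delta'M'$ lies in none of them, a contradiction.

Take $\gamma$ as in the claim and choose $\kappa$ uniformly at random. If $|I|=\lfloor\delta M\rfloor$, then $\kappa^{-1}(I)$ is distributed as $Z$. There are at most $2^M$ such sets $I$, so with positive probability all their preimages belong to $\cH_\gamma$. The same then holds for smaller sets $I$.
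\end{proof}

For integers $0\leq t\leq j$ put $\delta_{j,t}=(t+1)(j+1)^{-2}2^{-j}$. We define integers $M_{j,t}$ by recursion in the lexicographic order, using the notation
$$\Sigma_j=\mathcal P([M_{j,j}]),\qquad H_j=\prod_{i<j}|\Sigma_i|,$$
$$h_{j,t}=H_j2^{jM_{j,t}},\qquad k_{j,t}=(2h_{j,t})^{j+1},\qquad c_{j,t}=2^{j\Psi(k_{j,t})}.$$
Let $M_{0,0}=1$ and $M_{j+1,0}=M_{j,j}$. For $t<j$, take $M_{j,t+1}>M_{j,t}$ so large that
\begin{equation}\label{growth}
\delta_{j,t+1}M_{j,t+1}\geq k_{j,t}\Psi(k_{j,t})
\end{equation}
and that Lemma \ref{ramsey} holds with $(\delta,\delta',M,c,M')=(\delta_{j,t},\delta_{j,t+1},M_{j,t},c_{j,t},M_{j,t+1})$. The numbers $k_{j,t}$ increase strictly in the lexicographic order, and $k_{j,t}\geq2^jH_j\geq j$.

For $\cA\sub\Sigma_j$ and $B\sub[M_{j,j}]$, write $\cA[B]=\{a\in\cA:B\sub a\}$.

\begin{DEFI}
Let $t\leq j$. A family $\cA\sub\Sigma_j$ is $(t,0)$-large if it is nonempty. It is $(t,r+1)$-large if there is a map $\rho\colon[M_{j,j}]\to[M_{j,t}]$ such that $\cA[\rho^{-1}(I)]$ is $(t,r)$-large for every $I\sub[M_{j,t}]$ with $|I|\leq\delta_{j,t}M_{j,t}$. It is $t$-large if it is $(t,t)$-large. The norm of a nonempty family is the greatest $t\leq j$ for which it is $t$-large.
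\end{DEFI}

These properties pass to bigger families. Taking $I=\emptyset$ shows that $(t,r+1)$-large families are $(t,r)$-large.

\begin{LEMM}\label{large}
Let $t\leq j$ and $\cA\sub\Sigma_j$.
\begin{enumerate}
\item If $t<j$ and $\cA$ is a $(t+1)$-large union of at most $c_{j,t}$ families, then one of them is $t$-large. In particular, $(t+1)$-large families are $t$-large.
\item If $\cA$ is $t$-large, it has a $t$-large subfamily of size at most $2^{jM_{j,t}}$.
\item If $t<j$, $\cA$ is $(t+1)$-large and $|B|\leq k_{j,t}\Psi(k_{j,t})$, then $\cA[B]$ is $t$-large.
\item The family $\Sigma_{j,t}=\{a\in\Sigma_j:|a\cap[M_{j,t}]|\leq2^{-j}M_{j,t}\}$ is $t$-large.
\end{enumerate}
\end{LEMM}

\begin{proof}
(1) We prove by induction on $r$ that, if $\cA=\bigcup_{\gamma\leq c_{j,t}}\cA_\gamma$ is $(t+1,r)$-large, then some $\cA_\gamma$ is $(t,r)$-large. This is clear for $r=0$. Let $\rho$ witness that $\cA$ is $(t+1,r+1)$-large and put
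$$\cH_\gamma=\{I\sub[M_{j,t+1}]:\cA_\gamma[\rho^{-1}(I)]\text{ is }(t,r)\text{-large}\}.$$
These families are hereditary, and by the inductive hypothesis they cover the sets of size at most $\delta_{j,t+1}M_{j,t+1}$. If $\gamma$ and $\kappa$ are given by Lemma \ref{ramsey}, then $\kappa\circ\rho$ witnesses that $\cA_\gamma$ is $(t,r+1)$-large.

(2) Every $(t,r)$-large family has a $(t,r)$-large subfamily of size at most $2^{rM_{j,t}}$. For the inductive step, choose such a subfamily of each $\cA[\rho^{-1}(I)]$ and take their union.

(3) Let $\rho$ witness that $\cA$ is $(t+1,t+1)$-large and put $I=\rho(B)$. By (\ref{growth}), the subfamily $\cA[\rho^{-1}(I)]$ of $\cA[B]$ is $(t+1,t)$-large. By the proof of (1), it is $(t,t)$-large.

(4) Let $\rho\colon[M_{j,j}]\to[M_{j,t}]$ be the identity on $[M_{j,t}]$. Since $t\delta_{j,t}\leq2^{-j}$, we have $\rho^{-1}(I)\in\Sigma_{j,t}$ whenever $|I|\leq t\delta_{j,t}M_{j,t}$. By induction on $r\leq t$, with $\rho$ as the witness, $\Sigma_{j,t}[\rho^{-1}(I)]$ is $(t,r)$-large whenever $|I|\leq(t-r)\delta_{j,t}M_{j,t}$. Now take $r=t$.
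\end{proof}

We can now define the forcing. Consider nonempty subtrees $T$ of $\bigcup_j\prod_{i<j}\Sigma_i$ without maximal nodes. For $s\in T$, let $\suc_T(s)=\{a:s^\frown a\in T\}$ and let $T_s$ consist of the nodes of $T$ comparable with $s$. Let $\|T\|_j$ be the least norm of $\suc_T(s)$ for $s\in T$ of length $j$. The forcing $\QQ$ is the set of trees with $\|T\|_j\to\infty$, ordered by inclusion. It contains the full tree by Lemma \ref{large}(4), and it adds a generic branch $g\in\prod_j\Sigma_j$.

A condition $T$ is \emph{$(n,t)$-wide} if $\|T\|_j\geq t$ for all $j\geq n$. We write $T'\leq_nT$ if $T'\sub T$ and both trees have the same nodes of length $n$. The next argument follows \cite[Lemma 1G]{SF}; see \cite{RS} for the general theory of such forcings.

\begin{LEMM}\label{decide}
Let $T\in\QQ$ be $(n,t+1)$-wide and let $\dot\xi$ be a name for an element of the ground model. There are an $(n,t)$-wide condition $T'\leq_nT$ and $n^\ast\geq n$ such that $T'_u$ decides $\dot\xi$ for every $u\in T'$ of length $n^\ast$. Moreover, $\QQ$ is proper.
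\end{LEMM}

\begin{proof}
Call a node $s\in T$ with $|s|\geq n$ good if there is an $(|s|,t)$-wide condition $T'\sub T_s$ such that $T'_u$ decides $\dot\xi$ for all $u\in T'$ of some fixed length. Otherwise call it bad. If the good successors of $s$ form a $t$-large family, the union of their witnesses shows that $s$ is good. So, by Lemma \ref{large}(1), passing from all the successors of a bad node to the bad ones lowers the norm by at most one. Consequently, if $s$ is bad, there is a condition below $T_s$ all of whose nodes extending $s$ are bad. Strengthen it to a condition deciding $\dot\xi$. Every sufficiently long node of this last condition is good, which is absurd. Thus all nodes of length $n$ are good, and $T'$ can be taken to be the union of their witnesses.

For properness, take a countable elementary submodel containing a condition $T^0$ and list its names for ordinals as $\dot\xi_0,\dot\xi_1,\dots$. Choose $n_0<n_1<\cdots$ and conditions $T^{i+1}\leq_{n_i}T^i$ in the submodel so that $T^i$ is $(n_i,i+1)$-wide, while $T^{i+1}$ is $(n_i,i)$-wide and forces $\dot\xi_i$ into a finite set. The tree $\bigcap_iT^i$ has norms at least $i$ on the levels in $[n_i,n_{i+1})$. It is therefore a condition, and it is generic for the submodel.
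\end{proof}

For the next two lemmas we fix an integer $t_0\geq0$ and finite sets $\Lambda_j$ such that
\begin{equation}\label{size}
|\Lambda_j|\leq\Psi(k_{j+1,t_0})\quad\text{for every }j\geq t_0.
\end{equation}

\begin{LEMM}\label{read}
Let $t\geq t_0$, let $t_0\leq n<n'$ and let $T\in\QQ$ be $(n',t+2)$-wide. Let $\dot\xi$ be a name for an element of the ground model and, for $n\leq j<n'$, let $\dot S_j$ be a name for a subset of $\Lambda_j$. There is an $(n',t)$-wide condition $T'\leq_nT$ forcing $\dot\xi$ into a finite set and such that, for $n\leq j<n'$:
\begin{enumerate}
\item $T'_s$ decides $\dot S_j$ for every $s\in T'$ of length $j+1$;
\item if $\|T\|_j>t_0$, then $\|T'\|_j\geq\|T\|_j-1$.
\end{enumerate}
\end{LEMM}

\begin{proof}
Apply Lemma \ref{decide} at $n'$ to the tuple formed by $\dot\xi$ and the names $\dot S_j$. We get an $(n',t+1)$-wide tree, equal to $T$ up to length $n'$, whose nodes of some length $n^\ast\geq n'$ decide this tuple. We prune it at the levels $j=n^\ast-1,\dots,n$, in this order.

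When level $j$ is reached, the current tree restricted to any node of length $j+1$ decides those $\dot S_i$ with $i\leq j$. Colour the successors of each node of length $j$ by the values that they give to those $\dot S_i$ with $i<j$. By (\ref{size}) there are at most $c_{j,t_0}$ colours. Keep one nonempty colour class. If the norm at the node exceeds $t_0$, Lemma \ref{large}(1) allows us to lose at most one in norm. The resulting tree is as required.
\end{proof}

Let $(\PP_\alpha)_{\alpha\leq\omega_2}$ be the countable support iteration of $\QQ$. An assertion about a coordinate $p(\beta)$ means that $p\rest\beta$ forces it. For $s\in p(0)$, let $p_s$ be obtained from $p$ by replacing $p(0)$ with $p(0)_s$. The induction below is organized as in \cite[Lemma 1M]{SF}.

\begin{LEMM}\label{step}
Let $p\in\PP_\alpha$, let $F\sub F'$ be finite subsets of $\alpha$ with $0\in F$, and let $t_0\leq i\leq n<n'$. Suppose that $p(\beta)$ is $(n',i+5)$-wide for every $\beta\in F$. Let $\dot\xi$ be a name for an element of the ground model and, for $n\leq j<n'$, let $\dot S_j$ be a name for a subset of $\Lambda_j$ with at most $w_j$ elements. Then there are $q\leq p$ and an integer $n''$ such that:
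\begin{enumerate}
\item For $\beta\in F$, we have $q(\beta)\leq_np(\beta)$ and $q(\beta)$ is $(n',i+3)$-wide. If $p(\beta)$ is $(n,i+2)$-wide, then $q(\beta)$ is $(n,i)$-wide, and even $(n,i+1)$-wide when $\beta=0$.
\item $q(\beta)$ is $(n'',i+6)$-wide for every $\beta\in F'$.
\item $q$ forces $\dot\xi$ into a finite set.
\item For $n\leq j<n'$ and $s\in q(0)$ of length $j+1$, there is a set $S_s\sub\Lambda_j$ with $|S_s|\leq w_jh_{j,i}^{|F|-1}$ such that $q_s\Vdash\dot S_j\sub S_s$.
\end{enumerate}
\end{LEMM}

\begin{proof}
We use induction on $|F'|$. Let $\beta=\max F'$. By density, there is a $\PP_{\beta+1}$-name $\dot r$ for an element of $\PP_\alpha$ such that $p\rest(\beta+1)$ forces the following: $\dot r\leq p$, the condition $\dot r$ decides $\dot\xi$ and all the $\dot S_j$, and $\dot r\rest(\beta+1)$ is in the generic filter. Let $\dot S'_j$ name the value that $\dot r$ gives to $\dot S_j$.

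Work in $V_\beta$, below $p\rest\beta$, and regard $\dot r$ and $\dot S'_j$ as $\QQ$-names. If $\beta\notin F$, take $T'\leq p(\beta)$ deciding $\dot r$. If $\beta\in F$, take $T'\leq_np(\beta)$ given by Lemma \ref{read} for these names and $t=i+3$. If $\beta\in F$ and $\beta>0$, we also thin $T'$ by Lemma \ref{large}(2): at each level $j\in[n,n')$, a successor family of norm $t'$ is replaced by a subfamily of norm at least $\min\{i,t'\}$ and size at most $2^{jM_{j,i}}$. After this, $T'$ has at most $h_{j,i}$ nodes of length $j+1$. In all cases $T'$ forces $\dot r$ into a finite set $E\sub\PP_\alpha$, and $T'$ is $(\nu,i+6)$-wide for some $\nu$.

If $\beta=0$, put $q(0)=T'$ and $n''=\nu$, and let $S_s$ be the value of $\dot S'_j$ decided by $T'_s$. If $\beta>0$, then $T'$ forces $\dot S'_j$ to be contained in a set $S_j^\ast\in V_\beta$, of size at most $w_jh_{j,i}$ if $\beta\in F$ and at most $w_j$ otherwise. Back in the ground model, apply the inductive hypothesis to $p\rest\beta$, $F\cap\beta$, $F'\cap\beta$, a name for $(E,\nu)$ and names for the sets $S_j^\ast$. This gives $q\rest\beta$, the sets $S_s$ and an integer $n''$, which we increase above the finitely many possible values of $\nu$. Let $q(\beta)$ be a name for $T'$.

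In either case $q\rest(\beta+1)$ leaves only finitely many possibilities for $\dot r$. For $\gamma>\beta$ let $q(\gamma)$ be the name which agrees with $r(\gamma)$ when $\dot r=r$. Then $q$ has countable support, $q\leq p$, and $q$ forces $\dot r$ to be in the generic filter. Conditions (1)--(4) follow.
\end{proof}

We next fit a given group to the parameters of the forcing.

\begin{LEMM}\label{fit}
Let $G$ be a doubling group. There are an integer $t_0\geq0$, an infinite set $J$ of integers $j\geq\max\{10D,t_0\}$, integers $\tau_j\leq j$ tending to infinity along $J$ and nets $(\Lambda_j,\pi_j)$ such that
$$\Psi(k_{j,\tau_j})\leq|\Lambda_j|\leq\Psi(k_{j+1,t_0})\quad\text{for every }j\in J.$$
\end{LEMM}

\begin{proof}
Associate to each sufficiently large net $\Lambda$ the lexicographically last pair $(j',t')$ with $\Psi(k_{j',t'})\leq|\Lambda|$. There is a sequence of nets along which $j'$ increases strictly and $t'$ either tends to infinity or is constant. In the first case take $j=j'$, $\tau_j=t'$ and $t_0=0$. In the second take $j=j'-1$, $\tau_j=j$ and $t_0=t'+1$. Then discard finitely many terms.
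\end{proof}

Fix these objects. For $j\notin J$ let $\Lambda_j$ be a singleton and $\pi_j$ the constant map, so that (\ref{size}) holds. For $j\in J$, let $C_j$ be given by Lemma \ref{random} for the net $(\Lambda_j,\pi_j)$ and $n=j$. Linked points will now refer to the sequence $(C_j)_{j\in J}$. For $j\in J$, choose also a map $\sigma_j\colon\Lambda_j\to[M_{j,\tau_j}]$ whose fibres have at most $2|\Lambda_j|/M_{j,\tau_j}$ elements, and put
$$R_j(a)=\{x\in G:\sigma_j(\pi_j(x))\in a\}\quad\text{for }a\in\Sigma_j.$$
The fibres of $\pi_j$ have measure at most $D/|\Lambda_j|$, so
\begin{equation}\label{small}
\mu(R_j(a))\leq2^{1-j}D\quad\text{for every }a\in\Sigma_{j,\tau_j}.
\end{equation}

\begin{LEMM}\label{link}
Let $Y\sub G^m$ be a non-null set of the ground model, and let $\dot g$ name the first generic branch added by $\PP_{\omega_2}$. It is forced that every $x\in G$ which belongs to $R_j(\dot g(j))$ for only finitely many $j\in J$ is linked to all the coordinates of some element of $Y$.
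\end{LEMM}

\begin{proof}
Let $p$ force that $\dot x\in G$ and that $\dot x\notin R_j(\dot g(j))$ for all $j\in J$ with $j\geq j_0$. By density, it suffices to find $y\in Y$ and an extension of $p$ forcing that $\dot x$ is linked to each coordinate of $y$.

We first construct, for $i\geq t_0$, decreasing conditions $p_i$, increasing finite sets $F_i\sub\omega_2$ with $|F_i|\leq i+1$, and strictly increasing integers $n_i\geq\max\{i,m,j_0\}$. We require that $\tau_j\geq i$ for all $j\in J$ with $j\geq n_i$, and that $p_i(\beta)$ be $(n_{i+1},i+5)$-wide for $\beta\in F_i$. Start with $p_{t_0}=p$, $F_{t_0}=\{0\}$ and sufficiently large $n_{t_0}<n_{t_0+1}$. At stage $i$, choose $F_{i+1}$ by the usual bookkeeping, which ensures that $\bigcup_iF_i$ contains the supports of all the $p_i$. Apply Lemma \ref{step} to $p_i$ with
$$F=F_i,\quad F'=F_{i+1},\quad n=n_i,\quad n'=n_{i+1},\quad\dot S_j=\{\pi_j(\dot x)\}.$$
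Let $p_{i+1}$ be the resulting condition, and take $n_{i+2}\geq n''$ sufficiently large.

If $i>t_0$ and $\beta\in F_{i-1}$, then $p_i(\beta)$ is $(n_i,i+2)$-wide. Hence $p_{i+1}(\beta)$ is $(n_i,i)$-wide, and its nodes of length at most $n_{i+1}$ are never removed afterwards. By induction on $\beta$, the names $q(\beta)=\bigcap_ip_i(\beta)$ therefore define a condition $q$ below all the $p_i$. Put $T=q(0)$. For $i>t_0$ and $n_i\leq j<n_{i+1}$ we have $\|T\|_j\geq i+1$, and for each $u\in T$ of length $j+1$ we have a set $S_u\sub\Lambda_j$ with
$$|S_u|\leq h_{j,i}^{\,i}\quad\text{and}\quad q_u\Vdash\pi_j(\dot x)\in S_u.$$
If $j\in J$, the choice of $p$ allows us to assume that $S_u\cap\sigma_j^{-1}(u(j))=\emptyset$.

Fix such $i$ and $j\in J$, and a node $s\in T$ of length $j$. Write $\cA=\suc_T(s)$ and $k=k_{j,i}$. For $l=1,\dots,\Psi(k)$ we choose an $i$-large family $\cA_{s,l}\sub\cA$ of size at most $h_{j,i}$ so that the sets
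$$S_{s,l}=\bigcup_{a\in\cA_{s,l}}S_{s^\frown a}$$
are pairwise disjoint. Each of them will have at most $h_{j,i}^{i+1}\leq k$ elements. If the choices have been made below $l$, the set $B=\sigma_j(\bigcup_{l'<l}S_{s,l'})$ has at most $k\Psi(k)$ elements. By parts (3) and (2) of Lemma \ref{large}, we can take $\cA_{s,l}$ inside $\cA[B]$. Then $S_{s,l}$ misses $\sigma_j^{-1}(B)$, which contains the previous sets.

Since $m\leq j\leq k$ and $i\leq\tau_j$, Lemma \ref{random} applies. There is a set $N_s\sub G^m$ of measure at most $1/k\leq2^{-j}/H_j$ such that, for each $y\notin N_s$, some $l$ satisfies
\begin{equation}\label{inclusion}
\pi_j^{-1}(S_{s,l})\,y_r^{-1}\sub C_j\quad\text{for every }r\leq m.
\end{equation}
There are at most $H_j$ nodes of length $j$, so $\sum_s\mu(N_s)<\infty$. As $Y$ is non-null, some $y\in Y$ belongs to only finitely many of the sets $N_s$.

For every sufficiently long $s\in T$ with $|s|\in J$, choose $l$ satisfying (\ref{inclusion}) for this $y$ and keep only the successors of $s$ which lie in $\cA_{s,l}$. The norms of the pruned tree $T'$ still tend to infinity. The inclusions (\ref{inclusion}) between Borel sets remain true in the extension. Thus the condition obtained from $q$ by replacing $T$ with $T'$ forces $\dot xy_r^{-1}\in C_j$ for all $r\leq m$ and all sufficiently large $j\in J$.
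\end{proof}

\begin{THEO}\label{model}
Assume CH. Then $\PP_{\omega_2}$ forces that every doubling group has the linking property.
\end{THEO}

\begin{proof}
A doubling group $G$ of $V_{\omega_2}$, together with a sequence of neighbourhoods witnessing that it is doubling, is coded by a real. By Theorem \ref{iteration}, we may pass to an intermediate model and assume that this real is in the ground model. Choose there the objects fixed before Lemma \ref{link}. Their properties are statements about inclusions and measures of Borel sets, so they hold in all extensions. In particular, the sets $C_j$ are compact, they omit $e$ and their measures tend to zero. We show that $(C_j)_{j\in J}$ is forced to be linking.

Let $p$ force that $\dot X\sub G$ and $\dot Y\sub G^m$ are non-null. For each $\beta<\omega_2$, take names $\dot N_{\beta,\zeta}$, $\zeta<\omega_1$, listing the null $G_\delta$ subsets of $G^m$ coded in $V_\beta$. Take names $\dot y_{\beta,\zeta}$ for points of $G^m$ with $p\Vdash\dot y_{\beta,\zeta}\in\dot Y\setminus\dot N_{\beta,\zeta}$. By Theorem \ref{iteration}(2), there is $\alpha<\omega_2$ of cofinality $\omega_1$, above the support of $p$, such that all the $\dot y_{\beta,\zeta}$ with $\beta<\alpha$ are equivalent to $\PP_\alpha$-names. Let $T^\ast$ be the tree whose successor families at level $j$ are $\Sigma_{j,\tau_j}$ for $j\in J$ and $\Sigma_j$ for $j\notin J$. It is a condition by Lemma \ref{large}(4). Extend $p$ by placing $T^\ast$ at coordinate $\alpha$, and take a generic filter containing this extension.

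The subset $Y_0=\{y_{\beta,\zeta}:\beta<\alpha,\ \zeta<\omega_1\}$ of $Y$ belongs to $V_\alpha$. It is non-null in $V_\alpha$, because each code for a null $G_\delta$ set in that model appears at an earlier stage. The branch $g$ added at stage $\alpha$ runs through $T^\ast$. By (\ref{small}), the points which lie in infinitely many sets $R_j(g(j))$ form a null set, so some $x\in X$ is not among them. By Theorem \ref{iteration}(3) and Lemma \ref{link}, applied in $V_\alpha$ to $Y_0$, the point $x$ is linked to all the coordinates of an element of $Y$.
\end{proof}

\section{Pettis integrability does not imply Riemann measurability}

We now work in ZFC. In the following two lemmas, $G$ is an infinite compact metrizable group with a linking sequence $(C_n)$. The first one gives the open set.

\begin{LEMM}\label{open}
Let $0<\varepsilon<1$. There are an open set $A\sub G$ and a Borel set $B\supseteq A$ such that:
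\begin{enumerate}
\item $\mu(A)=\mu(B)<\varepsilon$ and $\mu(\overline A)>1-\varepsilon$;
\item if $x,y\notin B$ and $x$ is linked to $y$, then there is a neighbourhood $W$ of $e$ such that no $z\in W$ satisfies both $xz\in A$ and $yz\in A$.
\end{enumerate}
\end{LEMM}

\begin{proof}
We may replace $C_n$ by $C_n\cup C_n^{-1}$ and assume that it is symmetric. Fix a compatible bi-invariant metric. We construct integers $n_1<n_2<\cdots$ and open sets $A_i$ with null boundary. Writing
$$Z_i=\overline{A_i}\cup C_{n_i}\overline{A_i}\quad\text{and}\quad O_i=G\setminus\bigcup_{i'<i}Z_{i'},$$
we require that:
\begin{enumerate}
\item[(a)] $A_i\sub O_i$ and $A_i\cap C_{n_i}A_i=\emptyset$;
\item[(b)] $\mu(Z_i)<2^{-i}\varepsilon$;
\item[(c)] every point of $O_i$ is at distance at most $1/i$ from $A_i$.
\end{enumerate}
At step $i$ the set $O_i$ is open and nonempty. Write it as a union of nonempty open sets $W_1,\dots,W_h$ of diameter at most $1/i$. Choose $n_i$ so large that $h\mu(C_{n_i})$ is smaller than $2^{-i}\varepsilon$ and than each $\mu(W_l)$. We can then pick successively points $x_l\in W_l\setminus\bigcup_{l'<l}C_{n_i}x_{l'}$. Let $P=\{x_1,\dots,x_h\}$. Since $C_{n_i}$ is symmetric and omits $e$, the compact sets $P$ and $C_{n_i}P$ are disjoint. Their union has measure less than $2^{-i}\varepsilon$. Hence we may take $A_i=PW$, where $W$ is a sufficiently small open ball about $e$ with null boundary.

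Put $A=\bigcup_iA_i$ and $B=\bigcup_i\overline{A_i}$. By (c), $\overline A$ contains $G\setminus\bigcup_iZ_i$, so (1) follows from (b). Let $x,y$ be as in (2) and take $i_0$ with $xy^{-1}\in C_{n_i}$ for all $i\geq i_0$. Choose a neighbourhood $W$ of $e$ such that $xW$ and $yW$ miss $A_i$ for every $i<i_0$. Suppose that $z\in W$, $xz\in A_i$ and $yz\in A_{i'}$. By symmetry we may assume that $i\geq i'\geq i_0$. Then $xz=(xy^{-1})yz\in C_{n_{i'}}A_{i'}$, which contradicts (a).
\end{proof}

The second lemma will allow us to deal with arbitrary functionals and not only with characters. It is the reason for including the powers $G^m$ in the linking property.

\begin{LEMM}\label{hilbert}
Let $v$ be a bounded map from $G$ into a Hilbert space $H$ such that $\langle v(x),v(y)\rangle=0$ whenever $x$ is linked to $y$. Then, for each $w\in H$, we have $\langle v(t),w\rangle=0$ for almost every $t$.
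\end{LEMM}

\begin{proof}
We may assume that $\|v(t)\|\leq1$ for all $t$. For a non-null set $Z\sub G$ put
$$K(Z)=\bigcap_{\mu(N)=0}\overline{\operatorname{co}}\;v(Z\setminus N).$$
This set is nonempty by weak compactness, and it is contained in $K(G)$. If the conclusion fails, some set $\{t:\langle v(t),w\rangle\geq1\}$ is non-null, and hence $R=\sup\{\|u\|:u\in K(G)\}$ is positive. Choose $\varepsilon>0$ and $m\geq1$ with
$$R^2-2\varepsilon^2-2\sqrt{1/m+\varepsilon}>0,$$
and take $u\in K(G)$ with $\|u\|^2>R^2-\varepsilon^2$. The set
$$X=\{t\in G:\langle v(t),u\rangle>\|u\|^2-\varepsilon^2\}$$
is non-null, since $u$ is not in the closed convex hull of $v(G\setminus X)$. Every $u'\in K(X)$ satisfies
$$\|u'-u\|^2\leq R^2-2(\|u\|^2-\varepsilon^2)+\|u\|^2<3\varepsilon^2.$$
It follows that, for each $y\in G$, the set
$$N_y=\{t\in X:\langle v(t)-u,v(y)-u\rangle\geq4\varepsilon\}$$
is null. Otherwise a point $u'\in K(N_y)\sub K(X)$ would give $4\varepsilon\leq2\|u'-u\|<2\sqrt3\,\varepsilon$.

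Let $Y$ consist of the tuples $(y_1,\dots,y_m)\in X^m$ with $y_{r'}\notin N_{y_r}$ whenever $r<r'$. We claim that $Y$ is non-null. Let $N\sub G^m$ be a Borel null set. By Fubini's theorem, we can choose $y_1,\dots,y_m$ successively in $X$, each avoiding the sets $N_{y_r}$ already determined, so that the section of $N$ at $(y_1,\dots,y_r)$ is null for $r<m$ and $(y_1,\dots,y_m)\notin N$. Indeed, only a null set is excluded at each step. This proves the claim.

For $(y_1,\dots,y_m)\in Y$, the average $\bar v=\frac1m\sum_rv(y_r)$ satisfies $\|\bar v-u\|^2\leq4/m+4\varepsilon$. Thus, for every $x\in X$,
$$\langle v(x),\bar v\rangle\geq R^2-2\varepsilon^2-2\sqrt{1/m+\varepsilon}>0.$$
So $x$ cannot be linked to all the $y_r$, contrary to the assumption that $(C_n)$ is linking.
\end{proof}

\begin{THEO}\label{pettis}
Let $G$ be a compact group having a quotient with the linking property, and let $0<\varepsilon<1$. There is an open set $A\sub G$ with $\mu(A)<\varepsilon$ and $\mu(\overline A)>1-\varepsilon$ such that $t\mapsto L_t\chi_A$ is Pettis integrable in $L^\infty(G)$. If $\varepsilon\leq1/2$, then $\chi_A$ is not Riemann measurable.
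\end{THEO}

\begin{proof}
Let $q\colon G\to G_0$ be the quotient map and let $A_0\sub B_0\sub G_0$ be given by Lemma \ref{open}. Put $f=\chi_{A_0}$. We identify $L^\infty(G_0)$ with $C(\Theta)$, where $\Theta$ is its space of characters. On $C(G_0)$ each $\theta\in\Theta$ is the evaluation at a point $s(\theta)$, and the map $s\colon\Theta\to G_0$ is continuous. By multiplicativity, $\theta$ takes the same value on any two functions which agree a.e.~near $s(\theta)$. For $t\in G_0$ consider the Borel set
$$E_t=\{\theta\in\Theta:\theta(L_tf)=1\text{ and }ts(\theta)\notin B_0\}.$$

We claim that $E_t\cap E_{t'}=\emptyset$ if $t$ is linked to $t'$. Suppose that $\theta$ lies in both sets. Then $ts(\theta)$ is linked to $t's(\theta)$ and neither point is in $B_0$. By Lemma \ref{open}(2), the product $L_tf\cdot L_{t'}f$ vanishes near $s(\theta)$. But $\theta$ takes the value $1$ on this product, a contradiction.

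Let $\nu$ be a finite positive Radon measure on $\Theta$. Lemma \ref{hilbert}, applied to $v(t)=\chi_{E_t}\in L^2(\nu)$ and $w=1$, shows that $\nu(E_t)=0$ for almost every $t$. By Fubini's theorem, the set $\{\theta:ts(\theta)\in B_0\setminus A_0\}$ is also $\nu$-null for almost every $t$. If $\theta$ is outside these two sets, then $\theta(L_tf)=f(ts(\theta))$. Indeed, both sides are $1$ when $ts(\theta)$ is in the open set $A_0$, and both are $0$ when $ts(\theta)\notin B_0$. Hence
\begin{equation}\label{formula}
\int_\Theta\theta(L_tf)\,d\nu(\theta)=\int_\Theta f(ts(\theta))\,d\nu(\theta)\quad\text{for almost every }t\in G_0.
\end{equation}
By linearity, (\ref{formula}) holds for signed Radon measures as well. Its right-hand side is a Borel function of $t$.

Now let $A=q^{-1}(A_0)$. Since $q$ is continuous, open and measure preserving, $A$ is open, $\mu(A)<\varepsilon$ and $\mu(\overline A)>1-\varepsilon$. Moreover, $L_t\chi_A=(L_{q(t)}f)\circ q$. Given $\varphi\in L^\infty(G)^\ast$, let $\nu$ represent the functional $h\mapsto\varphi(h\circ q)$ on $L^\infty(G_0)$. By (\ref{formula}), the function $t\mapsto\varphi(L_t\chi_A)$ is measurable. For a measurable set $E\sub G$ define
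$$h_E(x)=\int_Ef(q(t)x)\,d\mu(t),\qquad x\in G_0.$$
This function does not depend on $\varphi$, and it is continuous because translation is continuous in $L^1(G_0)$. By (\ref{formula}) and Fubini's theorem,
$$\int_E\varphi(L_t\chi_A)\,d\mu(t)=\int_\Theta h_E(s(\theta))\,d\nu(\theta)=\int_\Theta\theta(h_E)\,d\nu(\theta)=\varphi(h_E\circ q).$$
Therefore $t\mapsto L_t\chi_A$ is Pettis integrable.

Finally, each neighbourhood of a point of $\overline A$ meets $A$ in a set of positive measure. So a representative of $\chi_A$ equals $1$ at each of its continuity points in $\overline A$. If it is continuous a.e., then $\mu(\overline A)=\mu(A)$, which is false when $\varepsilon\leq1/2$.
\end{proof}

We can now prove our main result.

\begin{THEO}\label{main}
If ZFC is consistent, then so is ZFC together with the following statement: every infinite compact group $G$ has an open subset $A$ such that $\chi_A$ is not Riemann measurable and $t\mapsto L_t\chi_A$ is Pettis integrable in $L^\infty(G)$.
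\end{THEO}

\begin{proof}
By Theorems \ref{model} and \ref{pettis}, it is enough to see that $G$ has a doubling quotient. If some continuous finite-dimensional unitary representation of $G$ has infinite image, this image is an infinite compact Lie group. Otherwise $G$ is profinite by the Peter--Weyl theorem. Its quotient by the intersection of a strictly decreasing sequence of open normal subgroups is then an infinite metrizable profinite group.
\end{proof}

The other half of the independence result is due to Talagrand. We state it in a form which suffices here, with a proof for the reader's convenience.

\begin{THEO}[\cite{Tal82}]\label{talagrand}
Assume $\covM=\mathfrak c$. Let $G$ be a compact group and $f\in L^\infty(G)$. If $t\mapsto\theta(L_tf)$ is measurable for every character $\theta$, then $f$ is Riemann measurable.
\end{THEO}

\begin{proof}
The function $f$ factors through a metrizable quotient $G_0$. Characters of $L^\infty(G_0)$ extend to $L^\infty(G)$, and a function on $G_0$ is measurable if its lift to $G$ is. We may thus assume that $G$ is metrizable. For a measurable set $W$, let $\supp W$ be the support of the restriction of $\mu$ to $W$.

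Suppose that $f$ is not Riemann measurable. Then its essential upper and lower limits differ on a non-null set. So there are $a<b$ such that, with $A_0=\{f\leq a\}$ and $A_1=\{f\geq b\}$, the set $K=\supp A_0\cap\supp A_1$ is non-null.

Let $e\in\supp W$ and $i\in\{0,1\}$. The set $Z=\{t\in K:\mu(W\cap t^{-1}A_i)=0\}$ is closed. The continuous function $\chi_Z\ast\chi_W$ has integral zero over $A_i$, so it vanishes on $K$. Integrating it over $Z$ gives $\int_W\mu(Z\cap Zw)\,d\mu(w)=0$. The integrand is continuous and $e\in\supp W$, hence $\mu(Z)=0$. Apply this to the intersections of $W$ with the members of a countable base at $e$. It follows that $e\in\supp(W\cap t^{-1}A_i)$ for all $t\in K$ outside a countable union of closed null sets.

By hypothesis, a union of fewer than $\mathfrak c$ closed null sets is null. A recursion of length $\mathfrak c$ therefore gives sets $X_0,X_1\sub K$, both meeting every closed non-null subset of $K$, such that $e$ is in the support of each finite intersection of the sets $t^{-1}A_i$ with $i\in\{0,1\}$ and $t\in X_i$. Some character $\theta$ takes the value $1$ on the characteristic functions of all these sets. Then $\theta(L_tf)\leq a$ on $X_0$ and $\theta(L_tf)\geq b$ on $X_1$. As $X_0$ and $X_1$ have full outer measure in $K$, the function $t\mapsto\theta(L_tf)$ is not measurable.
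\end{proof}

\begin{CORO}\label{indep}
Consider the following conditions on $f\in L^\infty(G)$:
\begin{enumerate}
\item $t\mapsto L_tf$ is Pettis integrable;
\item $t\mapsto L_tf$ is scalarly measurable;
\item $t\mapsto\theta(L_tf)$ is measurable for every character $\theta$.
\end{enumerate}
If ZFC is consistent, then for each of them the assertion that it implies the Riemann measurability of $f$ is independent of ZFC. This is so whether the assertion is made for the circle, for all compact groups or for some infinite compact group.
\end{CORO}

\begin{proof}
Clearly $(1)\Rightarrow(2)\Rightarrow(3)$. Under CH all the assertions are true by Theorem \ref{talagrand}, and in the model of Theorem \ref{main} they are all false.
\end{proof}

\begin{REMA}
Under Talagrand's hypothesis, conditions (2) and (3) are also equivalent to each other. Our examples satisfy both, so they do not decide whether that equivalence is a theorem of ZFC.
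\end{REMA}

\end{document}
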